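\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\hatQ}{\widehat{\Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\bdry}{\partial}

\title{On chain link surgeries with three lens space fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baker, Doleshal, and Hoffman classified the manifolds with three lens space
fillings that arise by filling four cusps of the Minimally Twisted 5 Chain.
We give a short proof. An Euler characteristic count replaces the
computer-assisted classification of exceptional surgeries on this link, and a
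pigeonhole argument replaces the long case analysis. The one substantial input
we keep is the work of Martelli-Petronio on the Magic Manifold. The hyperbolic
classification is recovered as stated. The non-hyperbolic classification needs
one more family, consisting of toroidal manifolds.
\end{abstract}

\maketitle

\section{Introduction}

By the Cyclic Surgery Theorem \cite{CGLS}, three is the largest possible number
of lens space fillings of a one-cusped hyperbolic manifold.
Baker-Doleshal-Hoffman \cite[Theorem 1]{BDH} determined when this number is
attained among the fillings of the Minimally Twisted 5 Chain (MT5C). We reprove
their classification as Theorem~\ref{thm:main}, by way of
\begin{itemize}
\item Theorem~\ref{thm:graph}, which deals directly with the graph manifolds
that arise,
\item Theorem~\ref{thm:short}, which shows by counting angles that a lens space
surgery on the $5$ chain or the $4$ chain uses one of a few short slopes,
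\item Theorems~\ref{thm:five} and \ref{thm:four}, which descend to the Magic
Manifold by showing that three lens space fillings put more conditions on the
surgery coefficients than they can meet, and
\item Theorem~\ref{thm:three}, which reads off the two resulting families.
\end{itemize}
A {\em lens space} is any closed orientable $3$--manifold with a genus one
Heegaard splitting, so $S^3$ and $S^1\times S^2$ count. Homeomorphisms may
reverse orientation.

\subsection{Chain links and their fillings}

Slopes on a link exterior are labeled by $\hatQ=\Q\cup\{\infty\}$ using the
standard meridians and longitudes, and $\Delta$ is the distance between slopes.
A {\em lens slope} of a manifold bounded by a torus is a slope whose filling is
a lens space. In an expression such as $n+\frac1m$, both $n$ and $m$ are
integers. We take $m\neq0$, except in the definition of $\A$ below.

As in \cite{MPR}, let $M_5$ be the exterior of the MT5C. Blowing down a
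component twice gives the exteriors of closed chains of four and three
components, $M_4$ and the Magic Manifold $M_3$:
\begin{equation}\label{eqn:blow}
\begin{aligned}
M_5(-1,\alpha_2,\alpha_3,\alpha_4,\alpha_5)
 &=M_4(\alpha_2+1,\alpha_3,\alpha_4,\alpha_5+1),\\
M_4(-1,\alpha_2,\alpha_3,\alpha_4)&=M_3(\alpha_2+1,\alpha_3,\alpha_4+1).
\end{aligned}
\end{equation}
The coefficients of each of these chains may be permuted dihedrally.

Let $P$ be a pair of pants. The exterior of the open chain of three components
is $P\times S^1$. The exterior $F=M_5(\infty)$ of the open chain of four
components is the union of two copies of $P\times S^1$ along a torus $T$ on
which their fibers meet once. The torus $T$ separates the first two components
from the last two. In both open chains, the fiber is the longitude of an end
component and the meridian of an inner one.

The {\em order} of a filling of a boundary component of $P\times S^1$ is the
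distance of its slope from the fiber. We use two standard facts.
\begin{itemize}
\item[(S1)] Filling two components with orders $i,j\geq2$ gives a Seifert
fibered space with incompressible boundary. Any other pair of orders gives the
connected sum of a solid torus and a lens space.
\item[(S2)] Filling all three components with orders $i,j\geq2$ and $k$ gives a
lens space if and only if $k=1$.
\end{itemize}

\subsection{Triples of lens space fillings}

The two families of \cite{BDH} are
\[
\A=\{A_{m,n}=M_3(3-\tfrac1m,2-\tfrac1n)\mid m,n\in\Z\}
\quad\text{and}\quad
\B=\{B_{r}=M_3(\tfrac52,r)\mid r\in\hatQ\},
\]
each member having the lens slopes $\infty,1,2$. Let $\C$ consist of the
exteriors of the knots in $\RP^3$ that are the connected sum of a core of a
Heegaard solid torus with a non-trivial torus knot in $S^3$. These are toroidal.

\begin{theorem}\label{thm:main}
Suppose that filling four boundary components of $M_5$ gives a manifold $M$
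with at least three lens slopes. Then one of the following holds.
\begin{enumerate}
\item $M$ is the exterior of a trivial knot or a torus knot in a lens space.
\item There is a homeomorphism from $M$ to a member of $\A$ or $\B$ that takes
the set of lens slopes of $M$ to $\{\infty,1,2\}$.
\item $M$ belongs to $\C$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1]{BDH} with the third alternative added. It has to be
added: Remark~\ref{rem:counter} gives a counterexample to the statement without
it. For every $M$ outside $\C$, and so for every hyperbolic $M$, the conclusion
is the original one.

The proof in \cite{BDH} starts from the Cyclic Surgery Theorem and the
computer-assisted classification of the exceptional fillings of $M_5$ by
Martelli-Petronio-Roukema \cite{MPR}. It reaches $M_3$ through sixteen cases of
triples of Montesinos links, eight up to symmetry, and ends with the tables of
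Martelli-Petronio \cite{MP}. Its non-hyperbolic case uses theorems of
Gordon-Luecke, Gabai, Scharlemann, and Bleiler-Litherland. Of these inputs we
keep only \cite{MP}, in the form of Theorem~\ref{thm:MP}. From \cite{MPR} we
take the description of the chain link exteriors and their symmetries, but not
the classification.

The closest later work we know is that of Audoux-Lecuona-Roukema \cite{ALR},
who treat hyperbolic knots in $S^3$ using Roukema's tables \cite{Roukema},
which in turn rest on \cite{MPR}. They descend from $M_5$ to $M_4$ to $M_3$,
and we follow the same order.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $M$ is a filling of $F$, then Theorem~\ref{thm:graph} gives (1) or (3).
Suppose it is not. Theorem~\ref{thm:five} and Lemma~\ref{lem:factor}(1) show
that $M$ is a filling of $M_4$. Theorem~\ref{thm:four} and
Lemma~\ref{lem:factor}(2) then show that $M=M_3(\alpha,\beta)$. By
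Lemma~\ref{lem:factor}(3) we have $\alpha,\beta\notin\{\infty,0,1,2,3\}$, so
Theorem~\ref{thm:three} gives (2).
\end{proof}

\subsection{Graph manifolds with three lens space fillings}

\begin{theorem}\label{thm:graph}
Suppose that filling three boundary components of $F$ gives a manifold $M$ with
at least three lens slopes. Then $M$ is the exterior of a trivial knot or a
torus knot in a lens space, or $M$ belongs to $\C$.
\end{theorem}

\begin{proof}
Write $M=Q\cup_T Q'$. Here $Q$ is $P\times S^1$ with two fillings, of orders
$i$ and $j$, and $Q'\supset\bdry M$ is $P\times S^1$ with one filling, of order
$k$. Let $f$ and $h$ be the fibers of $Q$ and $Q'$.

Suppose first that one of $i,j,k$ is less than $2$. If $k=0$, then $Q'$ is a
connected sum of two solid tori. If $k=1$, then $M\cong Q$. If $i$ or $j$ is
less than $2$, then $M$ is the connected sum of a lens space and a filling of
$Q'$. So by (S1), in each case $M=M'\#Z$, where $Z$ is closed and $M'$ is
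either a solid torus or Seifert fibered over the disk with two exceptional
fibers. If $Z=S^3$, then $M$ is a torus knot exterior in a lens space.
Otherwise, since lens spaces are prime, $Z$ is a lens space and $M'$ has three
$S^3$ fillings. If $M'$ had exceptional fibers of orders $p,q\geq2$, the first
homology groups of its lens space fillings would have orders $|pqn+e|$, with
$e$ fixed and $n\in\Z$. At most one of these is $1$. So $M'$ is a solid torus,
and $M$ is the exterior of the trivial knot in $Z$.

Now suppose $i,j,k\geq2$, and let $r$ be a lens slope. Then $\Delta(r,h)\leq1$,
since otherwise $T$ is incompressible in $M(r)$. In the copy of $P\times S^1$
in $Q'$, choose a section with oriented boundary $f\cup s\cup s'$, where
$f\subset T$ and $s\subset\bdry M$. Let $ks'+\ell h$ be the filled slope.
If $r=s+nh$, then $Q'(r)$ is a solid torus with meridian $kf-(\ell+kn)h$, so
$|\ell+kn|=1$ by (S2). This has at most two solutions $n$, and has two only if
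$k=2$. Hence $k=2$ and $h$ is the third lens slope.

Since $M(h)=Q(h)\#\RP^3$, we get $Q(h)=S^3$. So $Q$ is the exterior of a
non-trivial torus knot with meridian $h$. The filling solid torus of $Q'$ is
the exterior of a core in $\RP^3$, also with meridian $h$. Joining these two
exteriors by $P\times S^1$ with fiber $h$ produces the exterior of the connected
sum. Thus $M\in\C$.
\end{proof}

\begin{remark}\label{rem:counter}
Let $M=M_5(3,\frac14,\frac12,\,\cdot\,,\infty)$, for which $(i,j,k)=(3,4,2)$.
The slopes $\infty$ and $1$ give the surgeries $(3,\frac14,\pm\frac12)$ on the
open $3$ chain, which are lens spaces by (S2). The slope $0=h$ gives $\RP^3$,
because $(3,\frac14)$--surgery on the Hopf link is $S^3$. So $M$ has three lens
slopes.

The manifold $M$ is irreducible with JSJ pieces $Q$ and $Q'$, so it is not the
exterior of a trivial knot or a torus knot. Nor is it in $\A$ or $\B$. By
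\cite[Theorem 1.2 and Table 1]{MP}, when $M_3(\alpha,\beta)$ has two JSJ pieces,
the piece over the disk has an exceptional fiber of order $2$. Those of $Q$ have
orders $3$ and $4$.

The omission comes from the assertion in \cite[Section 1.5]{BDH} that for
$|n|\geq2$ a core in $L(n,1)$ has only one framing on which surgery gives $S^3$.
For $|n|=2$ it has two.
\end{remark}

\section{Notation and Conventions}

Each identity between fillings below comes from a homeomorphism of link
exteriors, and so remains true when variable entries are left unfilled.

\subsection{Symmetric coordinates on $M_5$}

We recall from \cite[Sections 1.1--1.2]{MPR} a description of $M_5$ that goes
back to \cite{DT}. Regard $S^3$ as the boundary of a $4$--simplex and remove
small balls about the five vertices. Then $M_5$ is the double cover branched
over the ten edges. All permutations of the vertices lift to $M_5$. Their action
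on fillings is generated by the dihedral permutations and
\begin{equation}\label{eqn:tau}
(\alpha_1,\alpha_2,\alpha_3,\alpha_4,\alpha_5)\mapsto
(\tfrac1{\alpha_2},\tfrac1{\alpha_1},1-\alpha_3,
\tfrac{\alpha_4}{\alpha_4-1},1-\alpha_5).
\end{equation}
Up to the sign of the last entry, the Pentangle coordinates of \cite{BDH} are
\[
W(a,b,c,d;x)=M_5(\tfrac1{1-b},\,a,\,d,\,\tfrac1{1-c},\,1-x).
\]
Substituting into a reflection, into \eqref{eqn:tau}, and into \eqref{eqn:tau}
shifted by one place gives
\begin{equation}\label{eqn:Wsym}
W(a,b,c,d;x)=W(d,c,b,a;x)=W(1-b,1-a,1-c,1-d;1-x)
=W(\tfrac1d,\tfrac1b,\tfrac1c,\tfrac1a;\tfrac1x).
\end{equation}
These identities generate the following rule. Label the pairings $ab|cd$,
$ac|bd$, $ad|bc$ by $\infty$, $0$, $1$. A permutation of $a,b,c,d$ permutes the
labels, and so determines a M\"obius map. {\em We may permute the first four
entries of $W$ in any way, provided we apply this M\"obius map to all five
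entries.} In particular, the Klein four-group permutes $a,b,c,d$ transitively
without changing any slope. The six M\"obius maps act transitively on
$\{\infty,0,1\}$ and on $\{-1,2,\frac12\}$.

\subsection{Symmetric coordinates on $M_4$}

Put $V(u_1,u_2,u_3,u_4)=M_4(1-u_1,1-u_2,1-u_3,1-u_4)$. Then \eqref{eqn:blow}
gives
\begin{align}
W(a,b,c,d;-1)&=M_5(\tfrac1a,1-b,1-d,\tfrac1c,-1)
 =V(-\tfrac1a,b,d,-\tfrac1c),\label{eqn:WV}\\
V(u_1,u_2,u_3,x)&=M_5(-u_1,-1,-u_2,1-u_3,1-x)
 =W(-1,1+\tfrac1{u_1},\tfrac{u_3}{u_3-1},-u_2;x),\label{eqn:VW}\\
V(u_1,u_2,u_3,2)&=M_3(2-u_1,1-u_2,2-u_3).\label{eqn:VM}
\end{align}
The first step of \eqref{eqn:WV} is the middle symmetry in \eqref{eqn:Wsym}.
Combining \eqref{eqn:WV} with the last symmetry in \eqref{eqn:Wsym} and with
dihedral permutations, we obtain
\begin{equation}\label{eqn:Vsym}
V(u_1,u_2,u_3,x)=V(-u_1,\tfrac1{u_2},-u_3,\tfrac1x)
=V(\tfrac1{u_1},-u_2,\tfrac1{u_3},-x).
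\end{equation}

\subsection{Short slopes and factoring}

The {\em short} slopes for $W$, $V$, and $M_3$ are, respectively,
\[
\Sh_5=\{\infty,0,1,-1,2,\tfrac12\},\qquad
\Sh_4=\{\infty,0,\pm1,\pm2,\pm\tfrac12\},\qquad
\Sh_3=\{\infty,0,1,2,3\}.
\]

\begin{lemma}\label{lem:factor}\
\begin{enumerate}
\item A filling $W(\cdots)$ with an entry in $\Sh_5$ is a filling of $F$ or
of $M_4$.
\item A filling $V(\cdots)$ with an entry in $\Sh_4$ is a filling of $F$ or
of $M_3$.
\item A filling $M_3(\cdots)$ with an entry in $\Sh_3$ is a filling of $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The corresponding coefficient of $M_5$ is also in $\Sh_5$. Rotate it to the
last cusp and use \eqref{eqn:Wsym} to make it $\infty$ or $-1$.
(2) Rotate the entry to the last place. If it is $\infty$, $0$, or $\pm1$, then
by \eqref{eqn:Vsym} we may take it to be $\infty$ or $1$, and \eqref{eqn:VW}
gives a filling of $F$ as in (1). Otherwise we may take it to be $2$ and use
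\eqref{eqn:VM}.
(3) Place the entry second if it is $0$, and first otherwise. Then
\eqref{eqn:VM} gives a filling $V(\cdots)$ with an entry $\infty$, $0$, or
$\pm1$.
\end{proof}

\subsection{The Magic Manifold}

The first part of the next theorem lists the lens spaces in
\cite[Theorem 1.3 and Tables 2--4]{MP}. The second is the first identity of
\cite[Proposition 1.5]{MP}. All signs are reversed, since \cite{MP} works with
the mirror of $M_3$.

\begin{theorem}[Martelli-Petronio]\label{thm:MP}
If a filling of $M_3$ is a lens space, then up to order its slopes have one of
the following forms, where $*$ is arbitrary:
\[
(\infty,*,*),\quad (0,n,4-n+\tfrac1m),\quad (1,3+\tfrac1m,*),\quad
(2,2+\tfrac1m,*),\quad (3,1+\tfrac1m,1+\tfrac1n).
\]
Moreover, a homeomorphism $M_3(\frac32)\cong M_3(4)$ gives
\begin{equation}\label{eqn:sister}
M_3(\tfrac32,s,t)=M_3(4,\tfrac{1-s}{2-s},3-t).
\end{equation}
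\end{theorem}

\section{Lens space fillings use short slopes}

This section proves the following theorem.

\begin{theorem}\label{thm:short}
If $W(a,b,c,d;x)$ is a lens space, then one of its five entries is in $\Sh_5$.
If $V(u_1,u_2,u_3,u_4)$ is a lens space, then one of its four entries is in
$\Sh_4$.
\end{theorem}

\subsection{An angle count}

View an ideal triangulation of a compact $3$--manifold $N$ as a decomposition
into truncated tetrahedra. Each face is a hexagon. Three of its sides are
{\em long edges}, and the other three are {\em boundary edges}, belonging to the
induced triangulation of $\bdry N$. We give each boundary edge a length, to be
thought of as the angle of the face at that corner.

The next lemma is a relative of Lackenby's combinatorial $2\pi$ theorem
\cite{Lackenby}, with face angles in place of dihedral angles. Its proof
combines the weight test for pictures \cite{BP} with the reduction of diagrams
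used for systolic complexes \cite{JS}.

\begin{lemma}\label{lem:angles}
Let $N$ be a connected, ideally triangulated $3$--manifold bounded by tori.
Assume that the three boundary edges of each hexagon lie on different tori and
have positive lengths with sum $\pi$. Let $Y=N\cup U$ be a closed Dehn filling,
where $U$ is the union of the filling solid tori. Suppose that
\begin{enumerate}[(i)]
\item the universal cover of each boundary torus is a simplicial complex in which
every simple closed edge path with a vertex in its interior has length at least
$2\pi$, and
\item every closed edge path that is essential in $\bdry N$ and null homotopic
in $U$ has length at least $2\pi$.
\end{enumerate}
Then $\pi_1(Y)$ is not cyclic.
\end{lemma}

\begin{proof}
Let $H$ be the union of $U$ and the long edges. Then $H_1(U)\to H_1(H)$ is
injective, and $Y$ is built from $H$ by attaching the hexagons and then
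$3$--cells.

Suppose $\pi_1(Y)$ is cyclic, and let $c_1,c_2$ be the cores of two components
of $U$. Then $c_1^i$ is homotopic to $c_2^j$ for some $(i,j)\neq(0,0)$. By
transversality we may take the homotopy to be a map $\phi$ of an annulus
$\Omega$ that sends each of finitely many disjoint disks onto a hexagon by its
characteristic map, and sends everything else into $H$. Choose $\phi$ with as few
disks as possible. There is at least one, since $c_1$ and $c_2$ are independent
in $H_1(H)$.

\smallskip
{\bf Finding a short face.}
Outside the disks, make $\phi$ transverse to the midpoints of the long edges.
Their preimage consists of circles, which we ignore, and arcs with ends on the
disks. The disks and arcs are the vertices and edges of a trivalent graph. Cap
off $\Omega$ to a sphere and choose an innermost component $G$ of this graph,
meaning that one face of $G$ contains the first cap and all the other
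components. Then all but at most two faces of $G$ lie in $\Omega$ and map into
$H$.

Each corner of a face $R$ of $G$ maps to a boundary edge with half of a long
edge at each end. By transversality, the half edges of consecutive corners
cancel. So $\phi|\bdry R$ is homotopic in $H$ to a closed edge path $\gamma_R$
in $\bdry N$, with one edge for each corner.

If $G$ has $v$ vertices, then it has $v/2+2$ faces, and the lengths of the paths
$\gamma_R$ are positive with sum $\pi v$. Set aside two faces, including any
that fail to lie in $\Omega$ and map into $H$. The remaining $v/2$ have total
length less than $\pi v$. So for one of them, $\gamma_R$ has length less than
$2\pi$. This path is null homotopic in $H$, and hence in $U$. By (ii) it lifts
to a closed path $\gamma$ in the universal cover $L$ of its torus.

Let $n$ be the number of edges of $\gamma$. Cutting $\gamma$ at repeated
vertices divides it into backtracks and simple closed paths. By (i), such a
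simple closed path has no vertex in its interior, so if it has $k$ edges it
encloses $k-2$ triangles. Therefore $\gamma$ bounds a singular disk in $L$ made
of fewer than $n$ triangles.

\smallskip
{\bf Removing it.}
The $n$ corners of $R$ all correspond to the same torus, so they belong to $n$
distinct vertices of $G$. Hence the closure of $R$ and these $n$ disks together
form a disk $D\subset\Omega$.

Define $\Phi\colon L\to Y$ as follows. A vertex of $L$ covers an end of a long
edge; send it to the midpoint of that edge. An edge of $L$ covers a side $e$ of
a hexagon. The midpoints of the two long sides next to $e$ divide the boundary
of the hexagon into two arcs; send the edge along the arc that does not contain
$e$. A triangle of $L$ covers a corner triangle of a truncated tetrahedron. Once
half edges are canceled, the image of its boundary encircles the opposite
hexagon together with the other three corner triangles, which lie in $U$. So
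$\Phi$ extends over the triangle with one disk mapping onto a hexagon and the
rest mapping into $H$.

By construction, $\phi|\bdry D$ is the loop $\Phi(\gamma)$ up to
parametrization. We may therefore redefine $\phi$ on $D$ using fewer than $n$
disks. This contradicts the choice of $\phi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:short}}

We triangulate $M_5$ and $M_4$ so that each boundary torus is $\R^2/(2\Z)^2$,
with vertices at the integer points. The slope $p/q$, in the coordinates of $W$,
will be the translation $(2p,2q)$. An edge with displacement $(y,z)$ will have
length, respectively,
\[
\|(y,z)\|_5=\tfrac\pi6\big(|y|+|z|+|y-z|\big)
\qquad\text{or}\qquad
\|(y,z)\|_4=\tfrac\pi4\big(|y|+|z|\big).
\]
Name the vertices of the $4$--simplex $a,b,c,d,x$ after the entries of $W$.

\smallskip
{\bf The triangulation of $M_5$.}
Lift the five tetrahedra to the double cover, and give every boundary edge
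length $\pi/3$. The link of a vertex is the boundary of a tetrahedron. Its double
cover branched over the four vertices is $\R^2/(2\Z)^2$, triangulated by the
lines on which $y$, $z$, or $y-z$ is an integer. The three edge directions are
slopes at mutual distance $1$, and they are permuted by the symmetries that
preserve the cusp. Since $\{\infty,0,1\}$ is the only triangle of the Farey
tessellation invariant under our six M\"obius maps, these slopes are
$\infty,0,1$. This gives the description above.

\smallskip
{\bf The triangulation of $M_4$.}
Call $ad$ and $bc$ the {\em diagonals} of the quadrilateral $abdc$. In a face
containing a diagonal, the boundary edge opposite the diagonal has slope $1$.
Indeed, exchanging the ends of the diagonal preserves that boundary edge and
acts on slopes by $t\mapsto1/t$.

Regard $S^3$ as an open book with disk pages and binding $abdc$. The tetrahedron
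$abcd$ lies between two pages, one containing each diagonal. The complementary
ball is the star of $x$. Discard $x$ and its four edges, insert two more pages in
this ball, and draw a diagonal on each so that in cyclic order the four pages
carry $ad$, $bc$, $ad$, $bc$. Consecutive pages now cobound tetrahedra. Thus
$S^3$ is divided into four tetrahedra, each with vertices $a,b,c,d$.

The two new diagonals form a rational tangle in the star of $x$, whose boundary
we identify with the link of $x$. On this sphere the old diagonals have slope
$1$, so the sides of the quadrilateral have slopes $\infty$ and $0$. The new arc
$ad$ is parallel to the second diagonal of the page containing the old $bc$. Its
slope is therefore the other slope at distance $1$ from both $\infty$ and $0$,
namely $-1$. Hence, after truncation at $a,b,c,d$, the double cover branched
over all eight edges is $W(\cdot,\cdot,\cdot,\cdot\,;-1)\cong M_4$.

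Each face contains one diagonal. Give the boundary edge opposite it length
$\pi/2$, and the other two length $\pi/4$. The link of each vertex is then the
double of a square whose sides have length $\pi/4$, with each of the two squares
cut in half by an edge of length $\pi/2$. Its double branched cover is
$\R^2/(2\Z)^2$, with each unit square cut in half. The corner triangle of the
original tetrahedron $abcd$ shows that the sides of the squares have slopes
$\infty$ and $0$. This gives the description above.

\smallskip
{\bf The lengths.}
In both triangulations each face meets three different tori. On a simple closed
edge path with a vertex in its interior, each of the functions $y$, $z$, $y-z$
takes integer values both above and below its value at that vertex. So each has
total variation at least $4$, and the path has length at least $2\pi$ in either
norm. This verifies (i).

A closed edge path representing a non-zero multiple of the slope $p/q$ has
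length at least $2\|(p,q)\|$. For $M_5$ this is less than $2\pi$ only if
$|p|+|q|+|p-q|<6$, that is, $p/q\in\Sh_5$. For $M_4$ it is less than $2\pi$
only if $|p|+|q|<4$, that is, $p/q\in\Sh_4$. The set $\Sh_4$ is preserved by the
change of coordinates \eqref{eqn:WV}. So a filling with no short entry satisfies
(ii), and by Lemma~\ref{lem:angles} it is not a lens space. \qed

\section{On triples of lens space fillings of the chain links}

We first record when a filling of $F$ can be a lens space. Equivalent criteria
appear in \cite[Section 3.1]{BDH} and \cite[Table 4]{Roukema}.

\begin{lemma}\label{lem:F}
Suppose $a,b,c,d\in\Q$ and $W(a,b,c,d;\infty)$ is a lens space. Then either each
of the pairs $\{a,b\}$ and $\{c,d\}$ contains an integer, or one of them has the
form $\{n,\,1-n+\frac1m\}$.
\end{lemma}

\begin{proof}
This is the surgery $(\frac1{1-b},a,d,\frac1{1-c})$ on the open $4$ chain. The
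orders of the fillings are the denominators of $b,a,d,c$. Since $T$ compresses,
(S1) shows that one of these four numbers is an integer. Using the Klein
four-group, assume it is $b$. A Rolfsen twist removes the first component and
leaves the surgery $(a+b-1,d,\frac1{1-c})$ on the open $3$ chain. If neither $c$
nor $d$ is an integer, then $a+b-1=\frac1m$ by (S2).
\end{proof}

\subsection{Fillings of $M_5$ with three lens space fillings}

\begin{theorem}\label{thm:five}
If $a,b,c,d\notin\Sh_5$, then $W(a,b,c,d;\cdot)$ has at most two lens slopes.
\end{theorem}

\begin{proof}
The points $-1,\frac12,2$ cut the circle of slopes into three open arcs
\[
I_\infty=(2,\infty]\cup(-\infty,-1),\qquad I_0=(-1,\tfrac12),\qquad
I_1=(\tfrac12,2),
\]
which the M\"obius maps permute as they permute the subscripts. The main point is
that
\begin{equation}\label{eqn:two}
\text{if $s\in\{\infty,0,1\}$ is a lens slope, then at least two of $a,b,c,d$
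lie in $I_s$.}
\end{equation}
By symmetry it suffices to take $s=\infty$. An integer $n\notin\Sh_5$ is at
least $3$ or at most $-2$. So $n$ lies in $I_\infty$, and so does
$1-n+\frac1m$ unless it is short. Now \eqref{eqn:two} follows from
Lemma~\ref{lem:F}.

Suppose there are three lens slopes. All lie in $\Sh_5$ by
Theorem~\ref{thm:short}. They cannot be $\infty,0,1$, since \eqref{eqn:two}
would require six coefficients and there are only four. So by symmetry we may
assume that $-1$ is a lens slope.

By \eqref{eqn:WV} and Theorem~\ref{thm:short}, one of $a,b,c,d$ lies in
$\Sh_4-\Sh_5=\{-2,-\frac12\}$. The Klein four-group and the symmetry acting by
$t\mapsto1/t$ fix the slope $-1$ and preserve signs. Using them, assume
$a=-\frac12$. By \eqref{eqn:WV} and \eqref{eqn:VM}, the lens space is
$M_3(2-b,\,1-d,\,2+\frac1c)$. Since $b,c,d\notin\Sh_5$, an entry here can lie in
$\Sh_3$ only through $2+\frac1c=0$ or $1-d=3$. So Theorem~\ref{thm:MP} leaves two
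possibilities (compare \cite[Section 3.1]{ALR}):
\begin{enumerate}[(a)]
\item $c=-\frac12$ and $b+d=-1-\frac1m\leq0$;
\item $d=-2$, $\frac1c=-1+\frac1n<0$, and $b=1-\frac1m\in I_1$.
\end{enumerate}
In both, at least three of $a,b,c,d$ are negative. By symmetry, a lens slope $2$
or $\frac12$ would put three of them in $(1,\infty)$ or in $(0,1)$. By
\eqref{eqn:two}, a lens slope $1$ would make two of them positive. Hence the other
two lens slopes are $\infty$ and $0$, and each of $I_\infty$ and $I_0$ contains
exactly two of the coefficients.

This excludes (b). In (a) it forces $b,d\in I_\infty$, so neither $\frac1b$ nor
$\frac1d$ is an integer. But then
\[
W(a,b,c,d;0)=W(\tfrac1a,\tfrac1c,\tfrac1b,\tfrac1d;\infty)
=W(-2,-2,\tfrac1b,\tfrac1d;\infty)
\]
is not a lens space, by Lemma~\ref{lem:F}. This is a contradiction.
\end{proof}

\subsection{Fillings of $M_4$ with three lens space fillings}

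\begin{theorem}\label{thm:four}
If $u_1,u_2,u_3\notin\Sh_4$, then $V(u_1,u_2,u_3,\cdot)$ has at most two lens
slopes.
\end{theorem}

\begin{proof}
Every lens slope lies in $\Sh_4$ by Theorem~\ref{thm:short}. The right side of
\eqref{eqn:VM} has no entry in $\Sh_3$, so $2$ is not a lens slope by
Theorem~\ref{thm:MP}. By \eqref{eqn:Vsym}, neither are $-2$ and $\pm\frac12$.
This leaves $\infty,0,\pm1$.

Write $u\sim s$, and say $u$ is {\em adjacent} to $s$, if $\Delta(u,s)=1$. Each
of the four remaining slopes imposes the following condition if it is a lens
slope.
\[
\begin{array}{c||l}
\text{Slope}&\text{Condition}\\ \hline
\infty & u_2\sim\infty,\ \text{or } u_1\sim1,\ \text{or } u_3\sim1\\
0 & u_2\sim0,\ \text{or } u_1\sim-1,\ \text{or } u_3\sim-1\\
1 & (u_1\sim\infty\text{ or }u_3\sim\infty)\ \text{and}\
    (u_2\sim-1\text{ or }|u_1+u_3|\leq1)\\
-1 & u_1\sim0\text{ or }u_3\sim0
\end{array}
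\]
The first row is (S2) for the surgery $(1-u_1,1-u_2,1-u_3)$ on the open $3$
chain. For the third row, apply to \eqref{eqn:VW} the transposition of $b$ and
$d$, which acts by $t\mapsto\frac t{t-1}$. This gives
\[
V(u_1,u_2,u_3,1)=W(\tfrac12,\tfrac{u_2}{u_2+1},u_3,u_1+1;\infty).
\]
The first pair has the form $\{n,1-n+\frac1m\}$ only if $n\in\{0,1\}$, which
would make $u_2$ short. So the third row follows from Lemma~\ref{lem:F}. The
second and fourth rows follow from the first and third by \eqref{eqn:Vsym}.

Suppose there are three lens slopes. By \eqref{eqn:Vsym} we may assume that $1$
is among them. Since the table is symmetric in $u_1$ and $u_3$, we may also
assume $u_1\sim\infty$. A slope outside $\Sh_4$ that is adjacent to $\infty$,
$0$, $1$, or $-1$ lies, respectively, in
\[
\{|u|\geq3\},\qquad[-\tfrac13,\tfrac13],\qquad[\tfrac23,\tfrac32],
\qquad\text{or}\qquad[-\tfrac32,-\tfrac23].
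\]
So it is adjacent to only one of the four. Hence $u_1$ satisfies neither of the
other two conditions, and $u_2$ and $u_3$ satisfy one each. Thus $u_2$ is
adjacent to $\infty$ or $0$, and $u_3$ is adjacent to $0$ or $\pm1$. But then
$u_2\not\sim-1$ and $|u_1+u_3|\geq3-\frac32>1$, contrary to the third row.
\end{proof}

\subsection{Fillings of the Magic Manifold with three lens space fillings}

This last step is a condensed form of the argument in \cite[Section 3.2]{BDH}.

\begin{theorem}\label{thm:three}
Suppose $\alpha,\beta\notin\Sh_3$ and $M=M_3(\alpha,\beta)$ has at least three
lens slopes. Then there is a homeomorphism from $M$ to a member of $\A$ or $\B$
that takes the set of lens slopes to $\{\infty,1,2\}$.
\end{theorem}

\begin{proof}
Since $\alpha,\beta\notin\Sh_3$, a lens slope must be the first entry of one of
the five triples in Theorem~\ref{thm:MP}, with $\alpha$ and $\beta$ as the other
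two.

Suppose $0$ is a lens slope, say with $\alpha=n$ and $\beta=4-n+\frac1m$. Either
$\alpha\geq4$ and $\beta<1$, or $\alpha\leq-1$ and $\beta\geq4$. So $2$ and $3$
are not lens slopes, and the lens slopes are $\infty,0,1$. The slope $1$ forces
$\alpha=4$ or $\beta=4$, and in either case $\{\alpha,\beta\}=\{4,\frac1m\}$.
Now \eqref{eqn:sister} with $t=3-\frac1m$ identifies $M$ with
$M_3(\frac32,3-\frac1m)=A_{m,2}$, taking $\infty,0,1$ to $2,1,\infty$.

Suppose $3$ is a lens slope, so $\alpha=1+\frac1m$ and $\beta=1+\frac1n$. These
are non-integers in $[\frac12,\frac32]$. So $0$ and $1$ are not lens slopes, and
the lens slopes are $\infty,2,3$. The slope $2$ forces one coefficient, say
$\alpha$, to be $\frac32$. Now \eqref{eqn:sister} with $s=\beta$ identifies $M$
with $M_3(4,\frac1{1-n})$, taking $\infty,2,3$ to $\infty,1,0$. The
homeomorphism of the previous paragraph then applies.

Otherwise the lens slopes are $\infty,1,2$. Then one of $\alpha,\beta$ has the
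form $3-\frac1m$ and one has the form $2-\frac1n$. If these are different
entries, then $M=A_{m,n}$. If they are the same entry, then
$\frac1m-\frac1n=1$, so that entry is $\frac52$ and $M\in\B$.
\end{proof}

\end{document}
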